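\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\m}[1]{{\mathbf{#1}}}
\newcommand{\compNP}{\textnormal{\textsf{NP}}}
\newcommand{\compP}{\textnormal{\textsf{P}}}
\newcommand{\minority}{$\textnormal{\textsf{Minority}}^{\textnormal{Id}}$}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{open-problem*}{Open problem}

\begin{document}

\title{Short certificates for minority terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Kazda, Opr\v{s}al, Valeriote, and Zhuk proved that deciding whether a finite
  idempotent algebra has a minority term is in \compNP. We give a short,
  self-contained proof of their theorem. It uses terms that obey the Maltsev
  equations at just two points, and needs neither the construction of a Maltsev
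  operation nor any result on the subpower membership problem.
\end{abstract}

\maketitle

\section{Introduction}

In the symmetric difference $m(x,y,z)$ of three sets, any two equal arguments
cancel:
\begin{equation}\label{min-eq}
  m(y,x,x) \approx m(x,y,x) \approx m(x,x,y) \approx y.
\end{equation}
A term of an algebra $\m A$ that obeys~(\ref{min-eq}) is a \emph{minority term}
of $\m A$. A term that obeys the two equations
$m(y,x,x)\approx m(x,x,y)\approx y$ is a \emph{Maltsev term}, so every minority
term is a Maltsev term. We are concerned with recognizing these terms in finite
algebras that are \emph{idempotent}, meaning that $f(x,\dots,x)\approx x$ holds
for each basic operation $f$, and hence for each term operation.

For such algebras, the existence of a Maltsev term can be decided in polynomial
time~\cite{freese-valeriote,horowitz}, because it is enough to satisfy the
equations at two points at a time. Kazda, Opr\v{s}al, Valeriote, and
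Zhuk~\cite{KOVZ} showed that no local test of this kind detects minority terms.
Their main theorem is that the problem for minority terms nevertheless lies
in~\compNP. Rooney~\cite{rooney} later obtained this upper bound for further
Maltsev conditions.

The proof in~\cite{KOVZ} has two parts. The first is an algorithm that
assembles local Maltsev terms, by two successive inductions, into a circuit and
then a table for a Maltsev operation. The second passes this table to Mayr's
verifier for the subpower membership problem~\cite{mayr}. Mayr's theorem is
stated for a fixed algebra, so one must also go through its proof to see that
the running time is polynomial in the size of the algebra.

We replace both parts by one direct argument, in which no Maltsev operation is
ever computed. In a subpower, the job of a Maltsev operation is to correct one
coordinate of a tuple while keeping the earlier ones. This requires many
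instances of $t(x,y,y)=x$ but only one instance of $t(x,x,y)=y$, and so a single
pass with two-point terms can do the same job (Lemma~\ref{lem:move}). A short
count then shows that every element of a subpower can be generated in
polynomially many steps (Theorem~\ref{thm:short}). The verifier merely replays
these steps.

The ingredients have well-known sources. The substitution in
Lemma~\ref{lem:move} is the one that drives the circuit construction
in~\cite[Section~4]{KOVZ}. Matching a tuple coordinate by coordinate with the
help of forks is due to Bulatov and Dalmau~\cite{bulatov-dalmau}, and to
Sims~\cite{sims} for permutation groups. Collecting forks to obtain a
certificate is the idea behind the \compNP{} bounds of Mayr~\cite{mayr} and of
Bulatov, Mayr, and Szendrei~\cite{BMS}, and Theorem~\ref{thm:short} is an
analogue of the reachability lemma for groups~\cite{babai-szemeredi}. Our
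contribution is to apply the local substitution directly to the two tuples that
form a fork. No result from these papers is assumed below.

\section{Formulation of the problem}

As in~\cite{KOVZ}, an algebra $\m A$ is presented by a non-empty finite list of
operation tables, none of them nullary, and its size $\|\m A\|$ is the total
number of entries in the tables.

\begin{definition}
  The decision problem \minority\ is specified as follows:
  \begin{itemize}
    \item INPUT: The operation tables of a finite idempotent algebra $\m A$.
    \item QUESTION: Is there a term of $\m A$ that satisfies~(\ref{min-eq})?
  \end{itemize}
\end{definition}

Throughout, $n=|A|$ and $r$ is the largest arity of a basic operation. The
one-element case is trivial, so we assume $n\ge 2$. Then $n$, $r$, and the number
of basic operations are all at most $\|\m A\|$.

Operations act on $A^N$ coordinatewise, and $u_i$ denotes the $i$-th coordinate
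of $\vec u\in A^N$. A \emph{step} adds to a set $S\subseteq A^N$ the result of
applying one basic operation to members of $S$. A tuple, or a set of tuples, is
\emph{within $k$ steps of $S$} if it is contained in a set obtained from $S$ by
at most $k$ steps. The subuniverse generated by $S$ thus consists of the tuples
within finitely many steps of $S$. A step that is available from $S$ is
available from every larger set, so sequences of steps can be concatenated, and
their lengths add.

\section{Local Maltsev terms and forks}

In this section, $\m A$ is a finite idempotent algebra that has a Maltsev term.
We have no bound on the cost of evaluating this term, but it is cheap to imitate
at two points.

\begin{observation}\label{obs:local}
  For all $a,b,c,d\in A$ there is a term operation $t$ with
  \[
    t(a,b,b)=a \quad\text{and}\quad t(c,c,d)=d
  \]
  such that $t(\vec x,\vec y,\vec z)$ is within $n^2$ steps of
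  $\{\vec x,\vec y,\vec z\}$ for all $\vec x,\vec y,\vec z\in A^N$.
\end{observation}

\begin{proof}
  The Maltsev term sends the pairs $(a,c)$, $(b,c)$, $(b,d)$ to $(a,d)$, so some
  sequence of steps in $A^2$ leads from these three pairs to $(a,d)$. After
  omitting the steps that add nothing new, at most $|A^2|=n^2$ remain. The same
  steps, performed on three variables in place of the three pairs, define~$t$.
\end{proof}

\begin{definition}
  The \emph{fork} of an ordered pair $(\vec u,\vec w)$ of distinct tuples in
  $A^N$ is the triple $(i,u_i,w_i)$, where $i$ is the first coordinate in which
  they differ. The \emph{forks of a set} are the forks of the pairs of its
  members.
\end{definition}

There are fewer than $Nn^2$ possible forks. The next lemma says that $\vec u$
can be brought one coordinate closer to $\vec w$ using any pair that has the same
fork.

\begin{lemma}\label{lem:move}
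  Suppose that $(\vec a,\vec b)$ and $(\vec u,\vec w)$ have the same fork
  $(i,c,d)$. Then some tuple that agrees with $\vec w$ in the first $i$
  coordinates is within $2Nn^2$ steps of $\{\vec u,\vec a,\vec b\}$.
\end{lemma}

\begin{proof}
  For $j=1,\dots,i-1$ in turn, take $t$ from Observation~\ref{obs:local} with
  $t(u_j,a_j,a_j)=u_j$ and $t(c,c,d)=d$, and make the replacement
  \[
    (\vec a,\vec b)\ \longmapsto\
    \bigl(t(\vec u,\vec a,\vec a),\ t(\vec u,\vec a,\vec b)\bigr).
  \]
  Each round takes at most $2n^2$ steps.

  The fork of the pair does not change. Indeed, the new tuples agree before
  coordinate $i$ because the old ones did, and their $i$-th coordinates are
  $t(c,c,c)=c$ and $t(c,c,d)=d$. Moreover, after round $j$ the tuple $\vec a$
  agrees with $\vec u$ in the first $j$ coordinates. In coordinate $j$ this is
  the choice of $t$, and in a coordinate $l<j$ it follows by induction from
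  $t(u_l,u_l,u_l)=u_l$.

  In the end $b_l=a_l=u_l=w_l$ for all $l<i$, and $b_i=d=w_i$. So the final
  $\vec b$ is the required tuple.
\end{proof}

\section{Testing for a minority term is in \compNP}

We first bound the number of steps needed to generate an arbitrary element of a
subpower.

\begin{theorem}\label{thm:short}
  Let $\m A$ be a finite idempotent algebra with a Maltsev term, and let
  $X\subseteq A^N$ be non-empty. Every tuple in the subuniverse generated by $X$
  is within $6rN^3n^4$ steps of $X$.
\end{theorem}

\begin{proof}
  Put $K=2N^2n^2$ and $L=3rK$. Start with $S=X$. As long as $S$ can gain a new
  fork in at most $L$ steps, take these steps. This happens fewer than $Nn^2$
  times, and for the final set $S$,
  \begin{equation}\label{eq:saturated}
    \text{every fork of a set within $L$ steps of $S$ is a fork of $S$.}
  \end{equation}
  Let $T$ be the set of all tuples within $K$ steps of $S$. It contains $X$, and
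  each of its members is within $(Nn^2-1)L+K\le 6rN^3n^4$ steps of $X$. It
  therefore suffices to show that $T$ is a subuniverse.

  Let $\vec w$ be the result of applying a basic operation to members of $T$.
  Then $\vec w$ is within $rK+1$ steps of $S$. We show by induction on
  $i=0,\dots,N$ that some tuple within $2iNn^2$ steps of $S$ agrees with
  $\vec w$ in the first $i$ coordinates. For $i=N$ this says that $\vec w\in T$.

  For $i=0$, any member of $S$ will do. Suppose that $\vec u$ works for $i-1$.
  If $u_i=w_i$, it also works for $i$. Otherwise the fork of $(\vec u,\vec w)$
  is $(i,u_i,w_i)$. The set $\{\vec u,\vec w\}$ is within $K+(rK+1)\le L$ steps
  of $S$, so by~(\ref{eq:saturated}) some pair of members of $S$ has the same
  fork. Lemma~\ref{lem:move} now yields the required tuple from $S\cup\{\vec u\}$
  in at most $2Nn^2$ further steps.
\end{proof}

\begin{theorem}[Kazda, Opr\v{s}al, Valeriote, and Zhuk]\label{thm:np}
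  The problem \minority\ belongs to \compNP.
\end{theorem}

\begin{proof}
  List the triples in $A^3$ that have a repeated entry; there are $N\le 3n^2$ of
  them. Let $\vec x,\vec y,\vec z\in A^N$ record their first, second, and third
  entries, and let $\vec\mu\in A^N$ record the values that~(\ref{min-eq})
  prescribes on them. A term $t$ is a minority term exactly when
  $t(\vec x,\vec y,\vec z)=\vec\mu$.

  A certificate is a sequence of at most $162\,rn^{10}$ steps starting from
  $\{\vec x,\vec y,\vec z\}$. Each step is given by a basic operation and the
  positions of its arguments among the earlier tuples. The verifier performs the
  steps by table look-up and accepts if $\vec\mu$ appears. Both the length of
  the certificate and the running time are polynomial in~$\|\m A\|$.

  If the verifier accepts, then $\vec\mu$ is generated by
  $\{\vec x,\vec y,\vec z\}$, so $\m A$ has a minority term. Conversely, a
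  minority term produces $\vec\mu$ from these tuples and is itself a Maltsev
  term. Theorem~\ref{thm:short} then provides a certificate, since
  $6rN^3n^4\le 162\,rn^{10}$.
\end{proof}

\section{Conclusion}

The proof shows that a finite idempotent algebra with a minority term has one
that is computed by a circuit with $O(rn^{10})$ gates. The local terms of
Observation~\ref{obs:local} and the steps of Lemma~\ref{lem:move} can be found in
polynomial time. The one search that we do not know how to carry out efficiently
is the search for a new fork in the proof of Theorem~\ref{thm:short}. The
following question from~\cite{KOVZ} therefore remains, as far as we know,
unanswered.

\begin{open-problem*}
  Does \minority\ belong to \compP?
\end{open-problem*}

\end{document}
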